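\documentclass[a4paper,12pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\def\op{\operatorname}
\def\fq{\mathbb F_q}
\def\fl{\mathbb F_\ell}
\def\fp{\mathbb F_p}
\def\kb{\overline k}
\def\Kb{\overline K}
\def\Xb{\overline X}
\def\Pb{\overline\Phi}
\def\pr{\mathbb P^1}
\def\ga{\gamma}
\def\g{\Gamma}
\def\sg{\sigma}
\def\eps{\epsilon}
\def\la{\lambda}
\def\cyc{\op{cyc}_\ell}
\def\cov{\op{cov}_\ell}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Counting cyclic $\ell$-gonal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every prime $\ell$, every finite field $k=\fq$ and every $g\ge2$, we give an explicit formula for the number of $k$-isomorphism classes of curves of genus $g$ that are Galois covers of degree $\ell$ of the projective line over $k$. For fixed $\ell$ and $g$ this number is a polynomial in $q$ on residue classes. The case $\ell=2$, $q$ odd, is Nart's formula for hyperelliptic curves, and the case $\ell=\op{char}k$ counts Artin--Schreier curves. For $g>(\ell-1)^2$ we also count the curves that admit such a cover over $\kb$.
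\end{abstract}

\section*{Introduction}
Let $\ell$ be a prime and $k=\fq$ a finite field of characteristic $p$. A curve over $k$ is {\it cyclic $\ell$-gonal} if it has a $k$-automorphism of order $\ell$ with quotient $\pr$. We compute the number $\cyc(g)$ of $k$-isomorphism classes of these curves for all $\ell$, all $q$ and all genera $g\ge2$ (Theorem \ref{formula}). The case $\ell=2$, $q$ odd, is the main theorem of Nart \cite[Thm. 4.3]{n}. In general the family consists of the curves $y^\ell=f(x)$ if $\ell\mid q-1$, of the curves $y^p-y=f(x)$ if $\ell=p$, and of twisted forms of curves of the first kind otherwise.

A variant of Nart's formula appears in \cite{dn}, and the hyperelliptic curves of genus $2$ and $3$ in characteristic two were counted in \cite{cnp,ns}. Curves of genus $2$ and plane quartics have been enumerated according to their automorphism groups \cite{car,lrrs}. For odd $\ell$ and arbitrary genus, the results known to us concern the number of cyclic extensions of $k(x)$, which is a weighted count of covers. Its expression by Euler products is due to Wright \cite{wr}; see Bucur et al.\ \cite{b} for $\ell\mid q-1$ and Lagemann \cite{la} for $\ell=p$. Ho and Pries \cite{hp} evaluate the weighted count of Artin--Schreier curves for $g\le5(p-1)/2$. These weighted counts correspond to the first term of our formula.

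The general plan is that of \cite{lmnx,n}: we average numbers of fixed points over $\op{PGL}_2(k)$. For odd $\ell$ this counts covers, and a curve may carry several. Over $\mathbb C$ the groups of these covers are always conjugate in the automorphism group, by a theorem of Gonz\'alez-Diez \cite{gd}. Over $k$ this is false. In section 2 we show that it can fail only for $g=(\ell-1)(\ell-2)/2$ and $g=(\ell-1)^2$, and we compute the exact defect (Theorem \ref{defect}). In section 3 we count the covers preserved by a given automorphism of $\pr$, including the case where both the cover and the automorphism are wild. The formula is assembled in section 4.

As a by-product we count the curves that become cyclic $\ell$-gonal over $\kb$ (Theorem \ref{geo}); this is the only result that needs a hypothesis on the genus. We do not treat covers of composite degree.\bigskip

\noindent{\bf Notations. }Curves are smooth, projective and geometrically irreducible. We write $\sg$ for the $q$-th power Frobenius of $\kb$, $k_2$ for the quadratic extension of $k$, $\g=\op{PGL}_2(k)$ and $\wp(h)=h^p-h$. The functions of M\"obius and Euler are $\mu$ and $\varphi$. As in \cite{n}, $[x]_{\rm condition}$ stands for $x$ if the condition holds, and for $0$ otherwise. Throughout, $g\ge2$ and
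$$r=2+\frac{2g}{\ell-1}.$$
We assume that $r$ is an integer, since otherwise there are no curves to count. Thus $r\ge3$.

\section{Generalities on cyclic $\ell$-gonal curves}
A subgroup $H\subseteq\op{Aut}_k(C)$ is {\it gonal} if it has order $\ell$ and $C/H$ has genus zero. As $k$ is finite, we then have $C/H\simeq\pr$. Let $\cov(g)$ be the number of $k$-isomorphism classes of pairs $(C,H)$ with $C$ of genus $g$ and $H$ gonal.

Put $K=k(x)$, $\Kb=\kb(x)$, $X=H^1(K,\fl)$ and $\Xb=H^1(\Kb,\fl)$. The group $\g$ acts on $X$ and $\Xb$, and it commutes with $\sg$ on $\Xb$. Since $H^2(k,\fl)=0$, we have an exact sequence
\begin{equation}\label{seq}
0\longrightarrow X_0\longrightarrow X\longrightarrow\Xb^{\sg}\longrightarrow0,
\end{equation}
where $X_0=H^1(k,\fl)$ is a line with trivial action of $\g$. We denote by $|\xi|$ the degree of the conductor of $\xi\in\Xb$, and for $\chi\in X$ we define $|\chi|$ through its image in $\Xb$. Let us recall the explicit description of $\Xb$ \cite[\S3.7]{st}.

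If $\ell\ne p$, Kummer theory identifies $\Xb$, after the choice of a primitive $\ell$-th root of unity, with the space of functions $e\colon\pr(\kb)\to\fl$ with finite support and $\sum_te(t)=0$. Here $|e|$ is the size of the support, and
\begin{equation}\label{act}
(\ga e)(\ga t)=e(t),\qquad(\sg e)(\sg t)=q^{-1}e(t).
\end{equation}

If $\ell=p$, we have $X=K/\wp K$, and partial fractions give $\Xb=\Kb/\wp\Kb=\bigoplus_{t\in\pr(\kb)}\Xb_t$. If $z$ is a coordinate with a pole at $t$, each element of $\Xb_t$ has a unique {\it reduced} representative $\sum a_iz^i$, with $a_i\in\kb$ and all exponents positive and prime to $p$. A nonzero component of reduced degree $i$ contributes $i+1$ to $|\xi|$.

In both cases the lines of $X$ other than $X_0$ correspond to the Galois covers of $\pr$ of degree $\ell$. By Riemann--Hurwitz, the cover attached to $\chi$ has genus $(\ell-1)(|\chi|-2)/2$. The identification of $C/H$ with $\pr$ is unique up to $\g$, so we obtain:

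\begin{proposition}\label{red}
The number $\cov(g)$ is the number of orbits of $\fl^*\times\g$ on $\{\chi\in X:|\chi|=r\}$.
\end{proposition}

\begin{remark}\label{types}\rm
We say that $\ga\in\g$, $\ga\ne1$, has {\it type} $(\eps,m)$ if its order is $m$ and $\eps=1,0,-1$ according to whether it has two rational fixed points, one fixed point, or two conjugate fixed points. There are $q^2-1$ elements with $\eps=0$, all conjugate to $x\mapsto x+1$. For $\eps=\pm1$ the elements are the nontrivial members of $q(q+\eps)/2$ cyclic groups of order $q-\eps$, which meet trivially in pairs. Hence the proportion of elements of type $(0,p)$ is $1/q$, and that of type $(\eps,m)$, for $\eps=\pm1$ and $1<m\mid q-\eps$, is $\varphi(m)/(2(q-\eps))$.

We let $U$ be the complement of the fixed points of $\ga$. To the identity we assign the type $(1,1)$ and $U=\pr\setminus\{0,\infty\}$. In all cases $\langle\ga\rangle$ acts freely on $U$.
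\end{remark}

\section{Classification of the covers carried by a curve}
A curve $C$ contributes to $\cov(g)$ the number of conjugacy classes of gonal subgroups of $\op{Aut}_k(C)$. The aim of this section is the following comparison.

\begin{theorem}\label{defect}
We have $\cyc(g)=\cov(g)-\Delta_\ell(g)$, where
$$
\Delta_\ell(g)=\begin{cases}
(\ell^2-1)/3,&\mbox{if }r=\ell,\ q\equiv1\pmod\ell,\\[2pt]
\frac18(q-2)(\ell-1)^2+\left[\frac{\ell-1}4\right]_{q\ \rm odd},&\mbox{if }r=2\ell,\ q\equiv\pm1\pmod\ell,\\[2pt]
(q-1)/(p-1),&\mbox{if }r=2\ell,\ \ell=p,\\[2pt]
0,&\mbox{otherwise.}
\end{cases}
$$
\end{theorem}

Call $A\subseteq\op{Aut}_k(C)$ {\it special} if it is generated by two different gonal subgroups that commute. Then $A\simeq(\mathbb Z/\ell)^2$ and $C/A\simeq\pr$. The cover $C\to C/A$ corresponds to a plane $V\subseteq X$ with $V\cap X_0=0$, spanned by two classes with $|\chi_1|=|\chi_2|=2$. The gonal subgroups of $A$ correspond to the lines of $V$ of conductor degree $2$. We need two lemmas; the reduction to commuting subgroups in the second one follows the proofs of the conjugacy theorem over $\mathbb C$ \cite{gd,gr}.

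\begin{lemma}\label{special}
If $A$ is special, then $\ell$ is odd and one of the following holds.
\begin{enumerate}
\item $r=\ell\ge5$, $\ell\mid q-1$, the branch locus of $C\to C/A$ consists of three rational points, and $A$ contains exactly three gonal subgroups.
\item $r=2\ell$, the branch loci of $\chi_1,\chi_2$ are disjoint, and $A$ contains exactly two gonal subgroups.
\end{enumerate}
\end{lemma}

\begin{proof}
The conductor-discriminant formula gives $r-2=\sum(|\chi|-2)$, where $\chi$ runs over generators of the $\ell+1$ lines of $V$. If the branch loci of $\chi_1,\chi_2$ are disjoint, the other $\ell-1$ lines have conductor degree $4$. Hence $r=2\ell$, and $\ell>2$ because $g\ge2$.

Suppose that the branch loci meet. If $\ell=p$, both classes have a single simple pole, at the same point; all lines then have conductor degree $2$, and $g=0$. So $\ell\ne p$. The two supports are different, since $\chi_1,\chi_2$ are independent in $\Xb$. They are Galois stable and share one point, so their three points are rational, and $q\equiv1\pmod\ell$ by (\ref{act}). Three lines have conductor degree $2$ and the others have conductor degree $3$. Thus $r=\ell$, and $\ell\ge5$ because $g\ge2$.
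\end{proof}

\begin{lemma}\label{sylow}
Let $G=\op{Aut}_k(C)$. If $G$ has no special subgroup, all its gonal subgroups are conjugate. If $A\subseteq G$ is special, then $A$ is a Sylow $\ell$-subgroup, and gonal subgroups of $A$ that are conjugate in $G$ are conjugate under $N_G(A)$.
\end{lemma}

\begin{proof}
Let $P$ be a Sylow $\ell$-subgroup containing a gonal subgroup $H$. If $P$ contains another gonal subgroup, so does $N_P(H)$. Indeed, this is clear if $N_P(H)=P$; otherwise we conjugate $H$ by an element of $P\setminus N_P(H)$ normalizing $N_P(H)$. Since the $\ell$-group $N_P(H)$ centralizes $H$, we obtain a special subgroup. The first claim now follows from Sylow's theorem.

Let $H\subseteq A\subseteq P$ with $A$ special. The cover $C\to C/H$ has between $3$ and $2\ell$ geometric branch points. For $\ell\ne p$ their number is $r$. For $\ell=p$, if $H$ corresponds to $\chi_1$, they are the $p$ points above the pole of $\chi_2$. The group $N_P(H)/H$ is an $\ell$-subgroup of $\g$ preserving these points. As $\ell$ is odd, such a group is cyclic or conjugate to a group of translations, so it acts freely outside at most two points. Its order is therefore at most $2\ell<\ell^2$, whence $N_P(H)=A$.

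The $\ell$-group $N_P(A)$ permutes the gonal subgroups of $A$, and there are fewer than $\ell$ of them by Lemma \ref{special}. So it normalizes $H$, and $N_P(A)=A$. This forces $P=A$. Finally, if $H'=yHy^{-1}\subseteq A$, then $A$ and $yAy^{-1}$ are Sylow subgroups of the centralizer of $H'$. Hence $cy\in N_G(A)$ for some $c$ in this centralizer, and $cy$ conjugates $H$ to $H'$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{defect}. }By Lemma \ref{sylow}, $\cov(g)-\cyc(g)$ is the number of classes of triples $(C,A,H)$, with $A$ special and $H\subseteq A$ gonal, minus the number of classes of pairs $(C,A)$. Equivalently, it is the number of $\g$-orbits of pairs $(V,L)$, with $L\subseteq V$ a line of conductor degree $2$, minus the number of $\g$-orbits of planes $V$. We go through the cases of Lemma \ref{special}.

{\it The case $r=\ell$, $\ell\mid q-1$.} Write $\pr$ as the line $x_0+x_1+x_2=0$ and place the branch points at the zeros of the $x_i$. Their stabilizer $S_3$ permutes the coordinates. The plane $V\subseteq K^*/(K^*)^\ell$ is spanned by the quotients $c_ix_i/c_jx_j$, for a unique class of $(c_0,c_1,c_2)$ in $(k^*/(k^*)^\ell)^3$ modulo the diagonal. There are $\ell^2$ classes; a transposition fixes $\ell$ of them and a $3$-cycle fixes one. Marking $L$ reduces the group to $S_2$. The difference is
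$$\frac{\ell^2+\ell}2-\frac{\ell^2+3\ell+2}6=\frac{\ell^2-1}3.$$

{\it The case $r=2\ell$, $\ell\ne p$.} We have to compare ordered and unordered pairs of lines $L_1,L_2$ whose supports $B_1,B_2$ are disjoint $2$-sets. By (\ref{act}), a $2$-set $B$ is the support of a line if and only if either $q\equiv1\pmod\ell$ and its points are rational, or $q\equiv-1\pmod\ell$ and its points are conjugate. There are then $\ell$ such lines, and together with $X_0$ they fill a plane. An involution of $\g$ preserving $B$ acts on this plane with eigenvalues $1,1$ if it fixes the points of $B$, and $1,-1$ if it swaps them. Accordingly it fixes all $\ell$ lines or exactly one.

Let $B_1=\{a,a'\}$, $B_2=\{b,b'\}$, and let $z$ be a coordinate with divisor $(a)-(a')$. Over $\kb$, the pair $(B_1,B_2)$ is classified by the cross ratio $c=z(b')/z(b)$ up to inversion. The values that occur are exactly those in $k\setminus\{0,1\}$. This is clear for rational points; for conjugate points take $z=(x-a)/(x-a^q)$, so that $c$ is the inverse of the norm of $z(b)\in k_2^*$. Any projective transformation between two of our configurations $\{B_1,B_2\}$ commutes with $\sg$ on the four points, so it lies in $\g$. Thus there are $\lfloor(q-2)/2\rfloor$ orbits of configurations whose stabilizer is the Klein four-group. For odd $q$ there is one more, $c=-1$, whose stabilizer is dihedral of order $8$.

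On the $\ell^2$ choices of $\{L_1,L_2\}$, the permutation $(aa')(bb')$ has one fixed point, and so does each $4$-cycle. Each of $(aa')$, $(bb')$, $(ab)(a'b')$, $(ab')(a'b)$ has $\ell$ fixed points. Ordering the pair reduces the stabilizer to its subgroup preserving $B_1$. Hence the two kinds of configuration contribute, respectively,
$$\frac{\ell^2+1}2-\frac{(\ell+1)^2}4=\frac{(\ell-1)^2}4,\qquad\frac{(\ell+1)^2}4-\frac{\ell^2+4\ell+3}8=\frac{\ell^2-1}8.$$
Adding up gives the stated value.

{\it The case $r=2p$, $\ell=p$.} Place the poles at $\infty$ and $0$. Then $L_1,L_2$ are spanned by $ax+\alpha$ and $b/x+\beta$, with $a,b\in k^*$ and $\alpha,\beta\in k/\wp k\simeq\fp$. Orbits of ordered pairs correspond to triples $(ab,\alpha,\beta)$ modulo
$$(c,\alpha,\beta)\sim(\nu\nu'c,\nu\alpha,\nu'\beta),\qquad\nu,\nu'\in\fp^*.$$
Reversing the order exchanges $\alpha$ and $\beta$. This fixes the orbits with $\alpha=\beta=0$, and also those with $\alpha\beta\ne0$, which are classified by $c/\alpha\beta$. It exchanges the $(q-1)/(p-1)$ orbits with $\alpha\ne0=\beta$ with those having $\alpha=0\ne\beta$. The difference is $(q-1)/(p-1)$.\hfill$\Box$

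\section{Computation of the invariant classes}
Fix $\ga\in\g$ of type $(\eps,m)$, and $u,v\in\fl^*$ with $v^m=1$. We shall compute the series
$$\Pb_\ga^{u,v}=\sum_{\xi\in\Xb,\ \sg\xi=u\xi,\ \ga\xi=v\xi}T^{|\xi|}.$$
Only $u=1$ is needed for the main theorem; the other values are used in section 5.

A {\it cycle of length $d$} is an orbit of $\sg$ of size $d$ on $\Omega=U(\kb)/\langle\ga\rangle$. It consists of $md$ points $t$, which satisfy $\sg^dt=\ga^it$ for a common $i\in\mathbb Z/m$, the {\it index} of the cycle. For $w\in\fl^*$ and $a\mid\ell-1$, put $a_j=a/\gcd(a,j)$ and
\begin{align*}
I_\eps(d)&=\frac1d\sum_{j\mid d}\mu(j)\left(q^{d/j}-\eps^{d/j}\right),\\
B^w_{\eps,a}(d)&=\frac1d\sum_{j\mid d}\mu(j)\left[\frac{q^{d/j}-\eps^{d/j}}{a_j}\right]_{w^{da_j}=1}.
\end{align*}

\begin{lemma}\label{cycles}
There are $I_\eps(d)$ cycles of length $d$. If $v$ has order $a$, exactly $B^w_{\eps,a}(d)$ of them have an index $i$ with $v^i=w^d$.
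\end{lemma}

\begin{proof}
The graphs of $\sg^n$ and $\ga^i$ meet transversally in $q^n+1$ points, of which $1+\eps^n$ lie outside $U$. Hence $\sg^n$ has $q^n-\eps^n$ fixed points on $\Omega$, equally distributed among the values of $i\in\mathbb Z/m$ for which $\sg^nt=\ga^it$. Take $n=d/j$. Then $\sg^dt=\ga^{ij}t$, and $v^{ij}$ is equidistributed in the subgroup of order $a_j$ of $\fl^*$. So the proportion of these points with $v^{ij}=w^d$ is $[1/a_j]_{w^{da_j}=1}$. Both claims follow by M\"obius inversion.
\end{proof}

We treat first the case $\ell\ne p$. Put $\theta(d)=[\ell]_{\ell\mid d}-1$ and define
$$
E^w_{\eps,a}(T)=\prod_{d\ge1}\left(1+(\ell-1)T^d\right)^{B^w_{\eps,a}(d)},\qquad
E'_\eps(T)=\prod_{d\ge1}\left(1+\theta(d)T^d\right)^{I_\eps(d)},
$$
$$
\begin{array}{lll}
R_1=(1+(\ell-1)T)^2,\quad&R_0=1+(\ell-1)T,\quad&R_{-1}=1+(\ell-1)T^2,\\[2pt]
R'_1=(1-T)^2,&R'_0=1-T,&R'_{-1}=1+\theta(2)T^2.
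\end{array}
$$

\begin{proposition}\label{tame}
Let $\ell\ne p$, let $w=uq\in\fl^*$, and let $a$ be the order of $v$. Then
$$
\Pb_\ga^{u,v}=\begin{cases}
E^w_{\eps,a}(T^m),&\mbox{if }v\ne1,\\[2pt]
\frac1\ell\left(R_\eps E^1_{\eps,1}(T^m)+(\ell-1)R'_\eps E'_\eps(T^m)\right),&\mbox{if }v=w=1,\ \ell\nmid m,\\[2pt]
\left(1+[(\ell-1)T^2]_{w=\eps\ {\rm in}\ \fl}\right)E^w_{\eps,1}(T^m),&\mbox{otherwise.}
\end{cases}
$$
\end{proposition}

\begin{proof}
By (\ref{act}) we must count the functions with $e(t)=we(\sg t)=ve(\ga t)$ and sum zero. A cycle of length $d$ and index $i$ supports $\ell-1$ nonzero solutions of the first two equations if $v^i=w^d$, and none otherwise. By Lemma \ref{cycles}, the solutions on $U$ are counted by $E^w_{\eps,a}(T^m)$. Their sum over $U$ is unchanged by multiplication by $v$ or $w$. Thus it vanishes unless $v=w=1$, and it also vanishes if $v=1$ and $\ell\mid m$.

If $v\ne1$, then $e$ is zero at the fixed points of $\ga$, which gives the first formula. In the third case the values outside $U$ must add up to zero. For $\eps=0$ the only value is then $0$. For $\eps=\pm1$ the values are $c,-c$, subject to $c=w\eps c$. This gives the third formula.

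In the second case we impose $\sum e(t)=0$ by averaging over the additive characters $\psi$ of $\fl$. A cycle of length $d$ has the factor $1+\sum_{c\ne0}\psi(mdc)T^{md}$, which equals $1+\theta(d)T^{md}$ for $\psi\ne1$. In the same way the points outside $U$ give $R_\eps$ for $\psi=1$ and $R'_\eps$ for $\psi\ne1$.
\end{proof}

The next lemma passes from $\Xb$ to $X$. It plays the role of Nart's computation of the multiplier $J(\ga,S)$ modulo squares.

\begin{lemma}\label{lift}
Let $\xi\in\Xb^\sg$ satisfy $\ga\xi=v\xi$, and let $n(\xi)$ be the number of its preimages $\chi\in X$ with $\ga\chi=v\chi$.
\begin{enumerate}
\item If $v\ne1$, then $n(\xi)=1$. If $v=1$ and $\ell\nmid m$, then $n(\xi)=\ell$.
\item Suppose $v=1$, $\ell\mid m$ and $\ell\ne p$. Put $\eta=1$ if $\xi$ is ramified at the fixed points of $\ga$, and $\eta=0$ otherwise. Then $n(\xi)=\ell$ if $\ell$ divides
$$\eta\,\frac{q-\eps}m+\left[\frac{|\xi|-2\eta}m\right]_{\ell=2,\ \eps=-1},$$
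and $n(\xi)=0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{seq}) the preimages form an affine line under $X_0$, on which $v^{-1}\ga$ acts with linear part $v^{-1}$. If $v\ne1$ there is one fixed point. If $v=1$ the map is a translation killed by $m$. This proves item 1, and shows that $n(\xi)\in\{0,\ell\}$ in item 2.

For $\ell=2$ and $\eps=-1$, item 2 restates the last two cases of \cite[Thm. 3.4]{n}, whose proof applies to branch sets of any even size. Otherwise, let $k'=k$ if $\eps=1$ and $k'=k_2$ if $\eps=-1$. The field $k'$ contains the $\ell$-th roots of unity and $[k':k]$ is prime to $\ell$, so we may test $\ga\chi=\chi$ over $k'$. There we choose a coordinate $z$ on which $\ga$ acts by $z\mapsto\la z$, with $\la$ of order $m$. As the function $e$ attached to $\xi$ is constant on the orbits of $\ga$, the class $\chi$ has a Kummer generator $z^{e_0}F(z^m)$, with $F\in k'[z]$ and $e_0$ a lift of $e(0)$. It is multiplied by $\la^{e_0}$ under $\ga$. Hence $\chi$ is invariant if and only if $\eta=0$ or $\la$ is an $\ell$-th power in $k'$. The last condition means that $\ell m$ divides $|k'|-1$, which is equivalent to $\ell m\mid q-\eps$.
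\end{proof}

For the rest of the section $\ell=p$. If $i_1<i_2<\cdots$ are the positive integers prime to $p$ and congruent to $j$ modulo $m$, put
$$W_{m,j}(Q,T)=1+(Q-1)\sum_{n\ge1}Q^{n-1}T^{i_n+1}.$$
We define
$$F_\eps(T)=\prod_{d\ge1}W_{1,0}(q^d,T^d)^{I_\eps(d)},$$
$$S_{1,m,j}=W_{m,j}(q,T)\,W_{m,-j}(q,T),\qquad S_{-1,m,j}=W_{m,j}(q^2,T^2).$$

\begin{proposition}\label{wild}
Let $\ell=p$. The classes $\xi$ supported on $U$ with $\sg\xi=u\xi$, $\ga\xi=v\xi$, are counted by $F_\eps(T^m)$. If $p\nmid m$, let $z$ be a coordinate on which $\ga$ acts by $z\mapsto\la z$, and write $v=\la^j$. Then
$$\Pb^{u,v}_\ga=S_{\eps,m,j}\,F_\eps(T^m).$$
\end{proposition}

\begin{proof}
Let $t$ lie in a cycle of length $d$ and index $i$. The components of $\xi$ along the cycle are determined by $\xi_t$, which is subject only to $\rho\xi_t=c\xi_t$, where $\rho=\ga^{-i}\sg^d$ and $c=u^dv^{-i}$. Filter $\Xb_t$ by the reduced degree. Each nonzero graded piece is a copy of $\kb$, on which $\rho-c$ acts as $y\mapsto\beta y^{q^d}-cy$ with $\beta\ne0$. This map is onto and its kernel has $q^d$ elements. By the snake lemma, there are $q^{d(n-\lfloor n/p\rfloor)}$ solutions of degree at most $n$. So the cycle has the factor $W_{1,0}(q^d,T^{md})$, and the first claim follows from Lemma \ref{cycles}.

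Let $p\nmid m$. We may take $z$ over $k$ if $\eps=1$ and over $k_2$ if $\eps=-1$. The two components outside $U$ have reduced forms $\sum a_iz^i$ and $\sum b_iz^{-i}$. The condition $\ga\xi=v\xi$ says that $i\equiv j\pmod m$ in the first and $i\equiv-j\pmod m$ in the second. If $\eps=1$, each coefficient is any of the $q$ roots of $y^q=uy$. If $\eps=-1$, the first component determines the second, and each $a_i$ is any of the $q^2$ roots of $y^{q^2}=u^2y$. This gives the factor $S_{\eps,m,j}$.
\end{proof}

It remains to study $\ga(x)=x+1$, for which $v=1$. Put $s=x^p-x$.

\begin{lemma}\label{trans}
Let $k'$ be $k$ or $\kb$. There is $f_0\in\fp[x]$ of degree $p(p-1)+1$ such that the $\ga$-invariant classes of $k'[x]/\wp k'[x]$ are, without repetition, those of
$$\alpha+bx+\sum_{d\ge2,\ p\nmid d}a_ds^d+cf_0,$$
with $\alpha\in k'/\wp k'$, $b\in\wp k'$, $a_d\in k'$ (almost all zero) and $c\in\fp$. For $d\ge2$, $p\nmid d$ and $a_d\ne0$, the class of $a_ds^d$ has reduced degree $p(d-1)+1$.
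\end{lemma}

\begin{proof}
The ring $k'[x]$ is free over $k'[s]$ with basis $1,x,\dots,x^{p-1}$. The operator $Df=f(x+1)-f(x)$ is $k'[s]$-linear and commutes with $\wp$. Its kernel is $k'[s]$, and its image is the span $M$ of $1,\dots,x^{p-2}$. For $0\le i\le p-2$ choose $b_i\in\fp[x]$ of degree $i+1$ with $Db_i=x^i$, and put
$$f_0=\sum_{i=0}^{p-2}\binom{p-1}is^{p-1-i}b_i.$$
Then $\deg f_0=p(p-1)+1$ and $Df_0=(x+s)^{p-1}-x^{p-1}=\wp(x^{p-1})$. So the class of $f_0$ is invariant.

Conversely, let $Df=\wp h$, and write $h=Dh_1+cx^{p-1}$ with $c\in k'[s]$. Then $\wp(cx^{p-1})$ lies in $M$, and it is congruent to $(c^p-c)x^{p-1}$ modulo $M$. Hence $c\in\fp$, and $f-\wp h_1-cf_0$ is killed by $D$. Thus the invariant classes are those of $k'[s]+\fp f_0$.

Modulo $\wp k'[s]$ we can remove the powers $s^d$ with $d>0$, $p\mid d$. Moreover $as\equiv(a^{1/p}-a)x$, and these coefficients run over $\wp k'$. For $d\ge2$ we have $as^d\equiv a^{1/p}x^d-dax^{p(d-1)+1}$ up to terms of degree less than $p(d-1)+1$, and $d<p(d-1)+1$. This proves the last claim. The terms in the statement have distinct reduced degrees, so there is no repetition.
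\end{proof}

Put $N_0=p$, $N_d=q^{d-\lfloor d/p\rfloor}$ for $1\le d<p$, and $N_d=p\,q^{d-\lfloor d/p\rfloor}$ for $d\ge p$. Define
\begin{align*}
Y(T)&=p+\sum_{d\ge1}(N_d-N_{d-1})\,T^{p(d-1)+2},\\
Y'(T)&=1+(q-1)\sum_{d\ge1,\ p\nmid d}q^{d-1-\lfloor d/p\rfloor}\,T^{p(d-1)+2}.
\end{align*}

\begin{corollary}\label{unip}
For $\ell=p$ and $\ga(x)=x+1$ we have
$$\sum_{\chi\in X,\ \ga\chi=\chi}T^{|\chi|}=Y(T)F_0(T^p),\qquad\Pb_\ga^{u,1}=Y'(T)F_0(T^p)\quad(u\ne1).$$
\end{corollary}

\begin{proof}
The field $K$ is the direct sum of $k[x]$ and the functions vanishing at $\infty$, and both summands are stable under $\wp$ and $\ga$. Hence, $\ga$-equivariantly,
$$X=k[x]/\wp k[x]\ \oplus\ \Big(\bigoplus_{t\ne\infty}\Xb_t\Big)^\sg.$$
The second summand gives $F_0(T^p)$ by Proposition \ref{wild}. By Lemma \ref{trans}, the first has $p$ invariant constant classes and $N_d$ invariant classes of degree at most $p(d-1)+1$, and no other degrees occur. This gives $Y$.

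For $u\ne1$ apply Lemma \ref{trans} over $\kb$. The equation $\sg\xi=u\xi$ forces $c=0$ and leaves $q$ choices for $b$ and for each $a_d$. This gives $Y'$.
\end{proof}

\section{Counting the orbits}
For a family $\Phi=(\Phi_{\eps,m})$ of power series indexed by the types, let $\langle\Phi\rangle_r$ be the coefficient of $T^r$ in
\begin{equation}\label{avg}
\frac1{\ell-1}\left(\frac{\Phi_{1,1}}{q^3-q}+\frac{\Phi_{0,p}}q+\sum_{\eps=\pm1}\ \sum_{1<m\mid q-\eps}\frac{\varphi(m)\,\Phi_{\eps,m}}{2(q-\eps)}\right).
\end{equation}
For $\ell\ne p$ we abbreviate $E_{\eps,a}=E^w_{\eps,a}$, where $w$ is the class of $q$ modulo $\ell$.

\begin{theorem}\label{formula}
For every prime $\ell$, every finite field $\fq$ and every $g\ge2$ with $r=2+2g/(\ell-1)$ an integer,
$$\cyc(g)=\langle\Phi\rangle_r-\Delta_\ell(g),$$
where $\Delta_\ell(g)$ is given in Theorem \ref{defect} and $\Phi$ is as follows.

\medskip\noindent{\rm1.} If $\ell\ne p$, then
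$$\Phi_{\eps,m}=\Psi_{\eps,m}+\sum_{1<a\mid\gcd(m,\ell-1)}\varphi(a)E_{\eps,a}(T^m),$$
where $\Psi_{\eps,m}$ is equal to
$$
\begin{cases}
R_\eps E_{\eps,1}(T^m)+(\ell-1)R'_\eps E'_\eps(T^m),&\ell\nmid m,\ \ell\mid q-1,\\[3pt]
(1+T^2)E_{\eps,1}(T^m)+\left(1+(-1)^{\frac{q+1}m}T^2\right)E_{\eps,1}(-T^m),&\ell=2,\ 2\mid m,\ \eps=-1,\\[3pt]
\ell\left(1+[(\ell-1)T^2]_{\ell m\mid q-\eps}\right)E_{\eps,1}(T^m),&\mbox{otherwise.}
\end{cases}
$$

\noindent{\rm2.} If $\ell=p$, then $\Phi_{0,p}=Y(T)F_0(T^p)$, and for $\eps=\pm1$,
$$\Phi_{\eps,m}=\Bigg((p-1)S_{\eps,m,0}+\sum_{0\le j<m,\ m\mid(p-1)j}S_{\eps,m,j}\Bigg)F_\eps(T^m).$$
\end{theorem}

\begin{proof}
For $\ga$ of order $m$, let
$$\Phi_\ga=\sum_{v\in\fl^*,\ v^m=1}\ \ \sum_{\chi\in X,\ \ga\chi=v\chi}T^{|\chi|}.$$
A nonzero $\chi$ with $\ga\chi=v\chi$ forces $v^m=1$. By Proposition \ref{red} and Burnside's lemma, $\cov(g)$ is the coefficient of $T^r$ in $((\ell-1)|\g|)^{-1}\sum_\ga\Phi_\ga$. In view of Remark \ref{types} and Theorem \ref{defect}, it suffices to show that $\Phi_\ga=\Phi_{\eps,m}$ for every $\ga$ of type $(\eps,m)$.

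Let $\ell\ne p$. There are $\varphi(a)$ values of $v$ of order $a$ for each $a\mid\gcd(m,\ell-1)$. For $a>1$ each of them contributes $E_{\eps,a}(T^m)$, by Proposition \ref{tame} and Lemma \ref{lift}. We check that $v=1$ contributes $\Psi_{\eps,m}$. If $\ell\nmid m$, it contributes $\ell\,\Pb^{1,1}_\ga$. This is the first or the third expression, because $\ell\mid q-\eps$ is then equivalent to $\ell m\mid q-\eps$. If $\ell\mid m$, then $\ell\mid q-\eps$ and
$$\Pb^{1,1}_\ga=(1+(\ell-1)T^2)E_{\eps,1}(T^m),$$
where the term $(\ell-1)T^2$ accounts for the classes with $\eta=1$. Lemma \ref{lift} now gives the third expression, unless $\ell=2$ and $\eps=-1$. In that case it gives $n(\xi)=1+(-1)^{\eta(q+1)/m}(-1)^{(|\xi|-2\eta)/m}$, which yields the second expression.

Let $\ell=p$. The type $(0,p)$ is Corollary \ref{unip}. If $p\nmid m$, the elements $v\in\fp^*$ with $v^m=1$ are the powers $\la^j$ with $m\mid(p-1)j$. By Proposition \ref{wild} and Lemma \ref{lift}, each contributes $S_{\eps,m,j}F_\eps(T^m)$, multiplied by $p$ when $j=0$.
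\end{proof}

Only the factors with $d\le r$ of our products affect the result, and they are expanded by the binomial theorem.

\begin{corollary}
For fixed $\ell$ and $g$, the number $\cyc(g)$ is given on each residue class of $q$ modulo $\ell(\ell-1)\,r!$ by a polynomial in $q$ with rational coefficients.
\end{corollary}

\begin{proof}
If $\ell\ne p$, a type contributes to the coefficient of $T^r$ only when $m\le r$. If $\ell=p$ and $\eps=\pm1$, it contributes only when $m\le r$ or $m\mid(p-1)i$ for some $0<i<r$. So the residue class of $q$ determines all the conditions in Theorems \ref{defect} and \ref{formula}, and on each class the formula is a fixed rational function of $q$. A rational function over $\mathbb Q$ that takes integer values at infinitely many integers is a polynomial. For a class with finitely many prime powers there is nothing to prove.
\end{proof}

For $\ell=2$ and $q$ odd, $E_{\eps,1}(T)$ is the generating function of the rational $n$-sets of $U$, and $E'_\eps(T)=E_{\eps,1}(-T)$. The terms of (\ref{avg}) then become the four terms of Nart's formula. For $\ell=p=2$ and $g=2$ the theorem gives $2q^3+q^2+q-2+[8]_{5\mid q-1}$, in agreement with \cite{cnp}. For $\ell=p$, the coefficient of $T^r$ in $\Phi_{1,1}/(p(q^3-q))$ is the mass studied in \cite{hp}.

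Table 1 lists the first values for $\ell=3$. For instance, let $g=2$ and $q\equiv1\pmod6$. Inside the parentheses of (\ref{avg}), the identity contributes $3(q-1)$, the involutions contribute $3(q+1)$ with $v=1$ and $q-2$ with $v=-1$, and the elements of order $4$ contribute $1$. Hence $\op{cyc}_3(2)=(7q-1)/2$. The entries for $g=4$ include the correction $\Delta_3(4)=\lfloor(q-1)/2\rfloor$.

\begin{table}[ht]
\caption{\small Values of $\op{cyc}_3(g)$}
\centering\footnotesize\renewcommand\arraystretch{1.5}
\begin{tabular}{|c|c|l|}\hline
$g$&$q\bmod6$&$\op{cyc}_3(g)$\\\hline
$2$&$1$&$(7q-1)/2$\\
&$2,\,4$&$(7q-8)/2$\\
&$3$&$4q-4$\\
&$5$&$(7q-7)/2$\\\hline
$3$&$1,\,4$&$3q^2+3q-3+[6]_{4\mid q-1}+[6]_{9\mid q-1}$\\
&$3$&$(3q^2+4q-1)/2+[5]_{4\mid q-1}$\\
&$2,\,5$&$0$\\\hline
$4$&$1$&$(9q^3+4q^2+9q-12)/2+[12]_{5\mid q-1}+[3]_{p=5}$\\
&$2$&$(3q^3-2q^2)/2$\\
&$3$&$(6q^3+2q^2+q-5)/2+[8]_{5\mid q-1}$\\
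&$4$&$(9q^3+4q^2-12)/2+[12]_{5\mid q-1}$\\
&$5$&$(3q^3-2q^2+3q-6)/2$\\\hline
\end{tabular}
\end{table}

\section{Geometrically cyclic curves}
For odd $\ell$, a curve over $k$ may acquire its gonal automorphism only over $\kb$. For $u\in\fl^*$, $u\ne1$, and $\ga$ of type $(\eps,m)$, put
$$\Phi^u_{\eps,m}=\sum_{v\in\fl^*,\ v^m=1}\Pb^{u,v}_\ga.$$
This series is given explicitly by Propositions \ref{tame}, \ref{wild} and Corollary \ref{unip}, and it depends only on the type of $\ga$.

\begin{theorem}\label{geo}
If $g>(\ell-1)^2$, the number of $k$-isomorphism classes of curves of genus $g$ over $k$ that are cyclic $\ell$-gonal over $\kb$ is
$$\cyc(g)+\sum_{u\in\fl^*,\ u\ne1}\langle\Phi^u\rangle_r.$$
If moreover $q\not\equiv0,1\pmod\ell$, the term $u=q^{-1}$ is the number of curves of genus $g$ with a model $y^\ell=f(x)$, $f\in k[x]$.
\end{theorem}

\begin{proof}
Two different rational subfields of prime index $\ell$ generate $\kb(C)$, and Castelnuovo's inequality \cite[Thm. 3.11.3]{st} would then give $g\le(\ell-1)^2$. So the gonal subgroup over $\kb$ is unique, hence Galois stable. As a Galois module it is isomorphic to exactly one of the modules $M_u$, where $M_u$ is $\fl$ with $\sg$ acting by $u^{-1}$. The curves with $u=1$ are counted by $\cyc(g)$.

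The curves with a given $u\ne1$ correspond to the orbits of $\op{Aut}(M_u)\times\g=\fl^*\times\g$ on the classes of conductor degree $r$ in $H^1(K,M_u)$. Since $H^1(k,M_u)=H^2(k,M_u)=0$, restriction identifies this group with $\{\xi\in\Xb:\sg\xi=u\xi\}$. Burnside's lemma and Remark \ref{types} give $\langle\Phi^u\rangle_r$ orbits. Finally, for $u=q^{-1}$ the module $M_u$ is the group of $\ell$-th roots of unity, and $H^1(K,M_u)=K^*/(K^*)^\ell$.
\end{proof}

\end{document}
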